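\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\epsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step} #1. \textit{#2}.}

\begin{document}
\title[Continuity of intersection local times]{A necessary and sufficient condition for the continuity of intersection local times of symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the intersection local time of $k$ independent copies of a symmetric L\'evy process in $\R^d$ is jointly continuous. The answer is an integral test on the characteristic exponent, with no regularity assumption. When the test fails, the intersection local time is unbounded for every time box, if it exists at all. In contrast with the theorems of Barlow and Hawkes and of Marcus and Rosen on ordinary local times, the criterion is not the continuity of the associated Gaussian field. For two paths the Gaussian condition has to be supplemented by a second one. For three or more paths this second condition alone decides.
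\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a symmetric L\'evy process in $\R^d$, with $Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and let $X^1,\dots,X^k$, $k\ge2$, be independent copies of it. For $\bt=(t_1,\dots,t_k)$ put
\[
Z(\bt)=(X^1_{t_1}-X^k_{t_k},\dots,X^{k-1}_{t_{k-1}}-X^k_{t_k})\in\R^{(k-1)d}.
\]
The intersection local time of a box $Q\subset\R_+^k$ is the occupation density of $Z$:
\[
\int_Qf(Z(\bt))\,d\bt=\int f(x)\alpha(x,Q)\,dx .
\]
We write $\alpha(x,\bt)$ when $Q=\prod_j[0,t_j]$. The problem is to find the exponents $\psi$ for which $\alpha(x,\bt)$ has a jointly continuous version.

For ordinary local times the answer is Gaussian. Barlow and Hawkes \cite{B1,BH} and Barlow \cite{B2} proved that the local time of a real L\'evy process is jointly continuous exactly when a certain stationary Gaussian process is continuous. Marcus and Rosen \cite{MR1} obtained the same equivalence for strongly symmetric Markov processes. Eisenbaum and Kaspi \cite{EK} proved that the Gaussian condition is sufficient for recurrent Borel right processes in duality. They conjectured the converse, and proposed an explanation: the Gaussian process is the limit in a central limit theorem for the local times.

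For intersection local times, joint continuity was proved by Geman, Horowitz and Rosen \cite{GHR} for Brownian motion, and by Rosen \cite{R} under conditions on the transition densities. Marcus and Rosen \cite{MR2} gave sufficient conditions in terms of Gaussian chaos. Khoshnevisan, Xiao and Zhong \cite{KXZ2} gave sufficient conditions for additive L\'evy processes, a class that contains $Z$. The question of existence is settled \cite{KXZ1,KX}: $\alpha$ exists if and only if
\begin{equation}\label{spec}
\frac1{1+\psi(\xi_1+\dots+\xi_{k-1})}\prod_{j<k}\frac1{1+\psi(\xi_j)}
\end{equation}
is integrable. We know of no earlier necessary and sufficient condition for continuity.

The mean square of the Fourier transform of $\alpha(\cdot,[0,1]^k)$ is comparable to \eqref{spec}. The central limit explanation therefore points to the centered stationary Gaussian field $\phi$ with spectral density \eqref{spec}. We shall see that it gives the wrong answer. Define
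\[
q(t)=\frac1{(2\pi)^d}\int e^{-t\psi(\xi)}d\xi,\qquad
r(t)=\sup_{0<s\le t}s^kq(s)^{k-1},\qquad h(t)=\int_0^tsq(s)\,ds,
\]
with values in $(0,\infty]$, and consider the conditions
\begin{gather}
\int_0^{1/2}r(t)\Bigl(\log\frac1t\Bigr)^{k-1}\frac{dt}t<\infty,\tag{R}\\
\int_0^{1/2}\Bigl(\frac{h(t)}{\log(1/t)}\Bigr)^{1/2}\frac{dt}t<\infty.\tag{G}
\end{gather}
By \emph{the test} we mean (R) if $k\ge3$, and both (R) and (G) if $k=2$.

\begin{thm}\label{main}
Let $X$ be any symmetric L\'evy process in $\R^d$, and let $k\ge2$.
\begin{enumerate}
\item[(a)] If the test holds, then almost surely $\alpha(x,\bt)$ has a version that is continuous on $\R^{(k-1)d}\times\R_+^k$.
\item[(b)] If it fails, then almost surely there is no box with nonempty interior on which $Z$ has a bounded occupation density.
\end{enumerate}
\end{thm}

The next theorem compares the test with the Gaussian condition.

\begin{thm}\label{gauss}
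\emph{(a)} For $k=2$, the field $\phi$ exists and has a continuous version if and only if \emph{(G)} holds.

\emph{(b)} For every $k\ge2$ there is a symmetric L\'evy process on $\R$ such that $\phi$ is continuous and $\alpha$ exists, but almost surely $\alpha(\cdot,Q)$ is essentially unbounded for every box $Q$ with nonempty interior.
\end{thm}

\begin{corr}\label{cor}
Suppose that $\kappa=d(k-1)/k<2$ and that
\[
\psi(\xi)\asymp|\xi|^\kappa(\log|\xi|)^\beta(\log\log|\xi|)^\gamma,\qquad|\xi|\to\infty .
\]
Then $\alpha$ is jointly continuous if and only if $\beta>1$, or $\beta=1$ and $\gamma>\gamma_k$. Here $\gamma_2=1$, and $\gamma_k=1/k$ for $k\ge3$.
\end{corr}

For $\gamma=0$, by comparison, $\alpha$ exists when $\beta>1/k$, and $\phi$ is continuous when $\beta>2/k$.

Condition (R) has a simple meaning. With probability a small power of $t$, all $k$ paths spend time of order $t\log(1/t)$ in a common region of volume $1/q(t)$. This happens somewhere along the paths, and it produces intersection local time of order $(t\log(1/t))^kq(t)^{k-1}$. Such peaks can be stacked over the scales $t=2^{-2^n}$, and (R) says that their heights are summable. Confinement of this kind is familiar from thick points \cite{DPRZ} and from large deviations in the critical dimension \cite{C}.

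\begin{remark}
By right continuity, in case (b) of Theorem \ref{main} the function $\alpha(\cdot,Q)$, if it exists, is essentially unbounded near $Z(\bt)$ for every $\bt$ interior to $Q$. The theorem also applies to the self-intersections of one path over $k$ disjoint time intervals, since their local time is a random translate of $\alpha$. We have not found the criterion for nonsymmetric processes, or for processes with different laws.
\end{remark}

Section \ref{s2} contains a moment bound and a martingale inequality. Sufficiency is proved in Section \ref{s3} and necessity in Section \ref{s4}. Section \ref{s5} treats the Gaussian field and the examples.

\section{Notation and preliminary results}\label{s2}

The letters $c,C$ denote positive constants that do not depend on the scale under consideration.

It is convenient to project onto $\T=(\R/2\pi\mathbb Z)^d$, with its Haar probability measure. The analogue of $q$ is $q_\T(t)=\sum_{\xi\in\mathbb Z^d}e^{-t\psi(\xi)}$. Since $\sqrt\psi$ is subadditive and locally bounded,
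\begin{equation}\label{sub}
\psi(\xi)\le2\psi(\xi')+C\qquad\text{if }|\xi-\xi'|\le kd .
\end{equation}
Hence $q_\T(2t)\le Cq(t)$ and $q(2t)\le Cq_\T(t)$ for $t\le1$, and the test is the same for $q$ and $q_\T$. It is also unchanged when $\psi$ is multiplied by a constant.

A bounded occupation density has bounded support, so its projection is bounded. In the other direction, cut each time axis into locally finitely many half-open intervals on which the path oscillates by less than $1$. On a product of such intervals $Z$ stays in a cube of side $2$, and its occupation measure is the lift of the projected one. So joint continuity on the torus implies joint continuity in $\R^{(k-1)d}$. Until Section \ref{s5} the processes live on $\T$, and $q=q_\T$. Changing the starting points only translates $\alpha$.

In the rest of this section we assume $r(1)<\infty$. Then $X$ has continuous transition densities $p_t\le q(t)$. Put $P_tf=p_t*f$ and $g_t=\int_0^tp_u\,du$. For $t\le1$,
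\begin{equation}\label{poly}
q(t)\le Ct^{-k/(k-1)}\le Ct^{-2},\quad \sum_\xi e^{-t\psi(\xi)}\sqrt{1+\psi(\xi)}\le Ct^{-5/2},\quad g_1\le g_t+\frac Ct .
\end{equation}
Let $\tau_n=2^{-2^n}$. By monotonicity, (R) and (G) are equivalent to
\[
\sum_n2^{kn}r(\tau_n)<\infty\qquad\text{and}\qquad\sum_n2^{n/2}h(\tau_n)^{1/2}<\infty,
\]
respectively. When $k=2$ we also use
\[
a_t(\xi)=\min\Bigl(t,\frac1{\psi(\xi)}\Bigr),\qquad \bar h(t)=\sum_\xi a_t(\xi)a_1(\xi),\qquad
\Delta_n=\sum_{1/\tau_n\le\psi(\xi)<1/\tau_{n+1}}\psi(\xi)^{-2}.
\]
We have $h(t)\asymp\sum a_t^2$, and $\#\{\psi\le\lambda\}\le eq(1/\lambda)\le C\lambda^2$ for $\lambda\ge1$. Splitting $\bar h(\tau_n)$ at $\psi=1/\tau_{n-2}$ gives
\begin{equation}\label{hbar}
c\Delta_n\le h(\tau_n)\le\bar h(\tau_n)\le\sum_{m\ge n-2}\Delta_m+C\tau_{n-1}.
\end{equation}
So (G) is equivalent to $\sum2^{n/2}\Delta_n^{1/2}<\infty$, and also to $\sum2^{n/2}\bar h(\tau_n)^{1/2}<\infty$.

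Define $L^j_\e(z,t)=\int_0^tp_\e(z-X^j_u)\,du$ and $L^j_\e(z)=L^j_\e(z,1)$. For $x\in\T^k$ let
\[
\alpha_\e(x,\bt)=\int_\T\prod_{j=1}^kL^j_\e(z+x_j,t_j)\,dz .
\]
For $x_k=0$ this is the density of the occupation measure of $Z$, convolved with the law of $Z(\e,\dots,\e)-Z(0)$.

Write $\|f\|_{b,\infty}=\sup_{y>0}y\,|\{|f|>y\}|^{1/b}$.

\begin{lemma}\label{weak}
For $t\le1$ we have $\|g_t\|_{k,\infty}^k\le Cr(t)$. If $k\ge3$, then also $\|g_t\|_{k/2,\infty}\le Ct^{1/(k-1)}$.
\end{lemma}

\begin{proof}
For any $T>0$, $g_t\le g_T+(k-1)(r(t)/T)^{1/(k-1)}$. Choose $T=Cr(t)y^{1-k}$ so that the last term is $y/2$. Since $\int g_T=T$, we get $|\{g_t>y\}|\le2T/y=Cr(t)y^{-k}$. A weighted geometric mean of this bound and $|\{g_t>y\}|\le t/y$ gives the second assertion.
\end{proof}

The next proof starts from the usual combination of Kac's moment formula with convexity; see \cite{Ch}. The point is to obtain the weak norm of $g_t$, and not its $L^k$ norm.

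\begin{lemma}\label{mom}
Let the processes start at independent uniform points. Let $1\le m\le k-1$, $F\ge0$, $0<\sigma\le1$, and put
\[
Y_\e(x)=\int F(z)\prod_{j=1}^mL^j_\e(z+x_j)\,dz,\qquad
\Lambda=\|F\|_{k/(k-m),\infty}\,r(\sigma)^{m/k}+\sigma^{-m}\|F\|_1 .
\]
If $N\ge2$ is an integer and $\e\ge8^{-N}$, then $P(\sup_xY_\e(x)>CN^m\Lambda)\le e^{-N}$.
\end{lemma}

\begin{proof}
By Kac's formula and stationarity,
\[
E\prod_{l=1}^NL^j_\e(z_l+x_j)\le(p_\e^{\otimes N}*K)(z),\qquad K(z)=\sum_\pi\prod_{l=2}^Ng_1(z_{\pi(l)}-z_{\pi(l-1)}),
\]
where $\pi$ runs over all permutations. Put $F_\e=P_\e F$. The inequalities of Jensen and Minkowski give
\[
EY_\e(x)^N\le\int F_\e^{\otimes N}K^m\le(N!)^m\int\prod_{l=1}^NF_\e(z_l)\prod_{l=2}^Ng_1^m(z_l-z_{l-1})\,dz .
\]
The last integral is at most $\|F\|_1\|A\|^{N-1}$, where $A$ is the operator on $L^2$ given by $Af=F_\e^{1/2}\,(g_1^m*(F_\e^{1/2}f))$.

Now $g_1^m\le Cg_\sigma^m+C\sigma^{-m}$. The constant contributes $C\sigma^{-m}\|F\|_1$ to $\|A\|$. For the other term we use O'Neil's inequalities \cite{O} in Lorentz spaces. Define $b\in(1,2)$ by $1/b=1-m/(2k)$, and let $b'$ be its conjugate. Multiplication by an element of $L^{2k/(k-m),\infty}$ maps $L^2$ to $L^{b,2}$, and $L^{b',2}$ to $L^2$. Convolution with an element of $L^{k/m,\infty}$ maps $L^{b,2}$ to $L^{b',2}$. Also $P_\e$ is bounded on $L^{k/(k-m),\infty}$, uniformly in $\e$. With Lemma \ref{weak} this gives $\|A\|\le C\Lambda$. Thus $EY_\e(x)^N\le(CN^m\Lambda)^N$ for all $\e>0$.

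Finally $Y_\e=p_{\e/2}^{\otimes m}*Y_{\e/2}$, so $\sup_xY_\e^N\le q(\e/2)^m\int Y_{\e/2}^N\,dx$. Since $q(\e/2)^m\le C^N$, Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{mart}
Let $U,V$ be continuous increasing adapted processes, null at $0$. Let $H\ge0$ be bounded and c\`adl\`ag, and suppose that $H+U-V$ is a martingale on $[0,1]$. Let $\beta,a>0$. Under its stated hypothesis, each of the following holds for all $t\le1$, with probability at least $1-2e^{-a}$:
\begin{enumerate}
\item[(i)] $U_t-V_t\le\beta\int_0^tH\,dU+a/\beta$, if $\beta H_0\le1$;
\item[(ii)] $V_t-U_t\le2\beta\int_0^tH\,dU+a/\beta$, if $\beta H\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b=\beta$ in (i) and $b=-\beta$ in (ii). Integration by parts shows that
\[
(1+bH_t)\exp\int_0^t\frac{b\,d(U-V)}{1+bH}
\]
is a positive local martingale. The exponent is at least $\beta(U_t-V_t)-\beta^2\int_0^tH\,dU$ in case (i), and at least $\beta(V_t-U_t)-2\beta^2\int_0^tH\,dU$ in case (ii). In both cases $1+bH_t\ge(1+bH_0)/2$. Apply the maximal inequality for positive supermartingales.
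\end{proof}

\section{Sufficiency of the integral test}\label{s3}

Assume that the test holds; then $r(1)<\infty$. Let the processes start at independent uniform points. We shall show that $\alpha_{\tau_n}$ converges uniformly. As in Barlow's argument \cite{B1}, the increments are bounded in terms of the supremum of the local time itself.

Fix a large $n$ and set
\begin{gather*}
N=2^n,\qquad\e=\tau_{n+1}/2,\qquad s=\tau_n-\tau_{n+1},\\
\sigma_1=\tau_n^{1/(2k)},\qquad\sigma=\tau_n^{1/(8k^2)},\qquad\sigma_0=\sigma^{1/(4k)},\qquad\rho=r(\sigma_0)+\sigma_0 .
\end{gather*}
With a large constant $C_1$, let $w=C_1N^{k-1}\rho$. Let $v=C_1N^{k-2}\rho$ if $k\ge3$, and $v=\bar h(\tau_n)$ if $k=2$. Since $\sigma_0\le\tau_{n-J}$ for a fixed $J$, (R) gives $\sum_nN^k\rho<\infty$. Therefore
\begin{equation}\label{summ}
\sum_n\bigl(Nw+\sqrt{N(v+N\sigma)}\bigr)<\infty .
\end{equation}
For $k=2$ this uses (G). For $k\ge3$ it uses the Cauchy--Schwarz inequality and $Nv=C_1N^{-1}\cdot N^k\rho$.

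For $x\in\T^k$ let $\nu=\prod_{j\ge3}L^j_\e(\cdot+x_j)$ and $\mu=L^2_\e(\cdot+x_2)\,\nu$. When $k=2$, $\nu=1$.

\begin{lemma}\label{good}
With probability at least $1-Ce^{-N}$, the following hold for all $x$:
\begin{gather}
\|g_\sigma*\mu\|_\infty\le w,\label{e1}\\
\|\mu\|_1\le CN^k,\qquad\|g_t*\nu\|_\infty\le CN^kt^{1/k}\quad\text{for }t\in\{s,\sigma_1\},\label{e2}\\
\int g_s(z-y)g_1(z-y')\nu(z)\,dz\le v\quad\text{for all }y,y'.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemmas \ref{weak} and \ref{mom}. For \eqref{e1} take $m=k-1$, $F=g_\sigma$ and parameter $\sigma_0$; then $\Lambda\le C\rho$. For $\|\mu\|_1$ take $m=k-1$, $F=1$ and parameter $1$. If $k=2$, then $g_t*\nu=t$, and \eqref{e3} follows from Parseval's identity.

Let $k\ge3$ and $m=k-2$. The choice $F=g_t$, with parameter $1$, gives the rest of \eqref{e2}. For \eqref{e3}, note that
\[
g_s(z-y)g_1(z-y')\le g_{\sigma_1}(z-y)^2+g_{\sigma_1}(z-y')^2+C\sigma_1^{-1}g_s(z-y).
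\]
By \eqref{e2} the last term contributes at most $CN^k\sigma_1\le\rho$. For the other two take $F=g_{\sigma_1}^2$ and parameter $\sigma_0$. Since $q(t)\le Ct^{-3/2}$, we have $\|F\|_1\le C\sigma_1^{1/2}$, and again $\Lambda\le C\rho$.
\end{proof}

Call this event $\Omega_n$. It depends only on the occupation measures of $X^2,\dots,X^k$, and it is invariant under their translations.

\begin{proof}[Proof of Theorem \ref{main}\emph{(a)}]
Let $P^{(j)}_t$ denote $P_t$ acting on the variable $x_j$. Put
\[
D(x,\bt)=(1-P_s^{(1)})\alpha_\e(x,\bt),\qquad\bar\alpha(x)=P^{(1)}_\sigma\alpha_\e(x,(1,\dots,1)).
\]
In Steps 1--3 we fix $x$ and $\bt\in[0,1]^k$. By stationarity we may take $x=0$. Let $a=C_2N$, with $C_2$ to be chosen. The inequalities in these steps hold on $\Omega_n$, outside events of total probability at most $Ce^{-a}$.

\step1{The increment}
Condition on $X^2,\dots,X^k$. Let $f=P_\e\mu$, and let $f'\le f$ be defined in the same way with the paths stopped at $t_2,\dots,t_k$. Then $D=U_{t_1}-V_{t_1}$, where
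\[
U_t=\int_0^tf'(X^1_u)\,du,\qquad V_t=\int_0^tP_sf'(X^1_u)\,du .
\]
With $H_t=(g_s*f')(X^1_t)\le w$, the process $H+U-V$ is a martingale. Put $\mathsf e=f\cdot(g_s*f)$. For $\beta\le1/(2w)$, Lemma \ref{mart} gives
\begin{equation}\label{st1}
|D|\le2\beta\int_0^1\mathsf e(X^1_u)\,du+a/\beta .
\end{equation}

\step2{Smoothing the variance along the first path}
Repeat the construction with $\mathsf e$ and $\sigma$ in place of $f'$ and $s$. By \eqref{e1}, $g_\sigma*\mathsf e\le w^2$. Lemma \ref{mart}(i), with parameter $1/(2w^2)$, gives
\begin{equation}\label{st2}
\int_0^1\mathsf e(X^1_u)\,du\le2\langle\varphi,\mathsf e\rangle+4aw^2,\qquad\varphi=L^1_\sigma\le q(\sigma),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\T)$.

\step3{Averaging the variance along the second path}
Now condition on all the paths except $X^2$, which we call $Y$. Put
\[
f_y=P_\e\bigl(\nu\,p_\e(\cdot-y)\bigr),\qquad K(y,y')=\langle\varphi f_y,g_s*f_{y'}\rangle .
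\]
Then $f=\int_0^1f_{Y_u}du$ and $\langle\varphi,\mathsf e\rangle=\int_0^1\!\int_0^1K(Y_u,Y_{u'})\,du\,du'$. Let $K_t(y,\cdot)=g_{1-t}*K(y,\cdot)$, and define
\[
U_t=\iint_{u<u'<t}K(Y_u,Y_{u'}),\qquad V_t=\int_0^tK_u(Y_u,Y_u)\,du,\qquad H_t=\int_0^tK_t(Y_u,Y_t)\,du .
\]
The process $H+U-V$ is a martingale. Indeed, it equals $\int_0^t(M^u_t-M^u_u)\,du$, where $M^u_t=E[\int_u^1K(Y_u,Y_{u'})\,du'\mid\mathcal F_t]$.

We have $K_t(y,y')\le\langle\varphi f_y,g_s*F_{y'}\rangle$, where $F_y=P_\e(\nu\,(P_\e g_1)(\cdot-y))$. By \eqref{e3}, $g_s*F_y\le v$. Hence $V_1\le v\langle\varphi,f\rangle=v\bar\alpha$. Next, using $g_1\le g_{\sigma_1}+C/\sigma_1$, \eqref{e1} and \eqref{e2},
\begin{align*}
H_t&\le q(\sigma)\sup_y\langle g_s*f,F_y\rangle\\
&\le q(\sigma)\bigl(w\|g_{\sigma_1}*\nu\|_\infty+C\sigma_1^{-1}\|\mu\|_1\|g_s*\nu\|_\infty\bigr)\le CN^{2k}\sigma^2\le\sigma .
\end{align*}
Lemma \ref{mart}(i), with parameter $1/(2\sigma)$, now gives $U_1\le2v\bar\alpha+4a\sigma$. The integral over $u>u'$ is the same functional of the time reversal of $Y$. That process has the same law and the same occupation measure as $Y$. Thus
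\begin{equation}\label{st3}
\langle\varphi,\mathsf e\rangle\le4v\bar\alpha+8a\sigma .
\end{equation}
Combine \eqref{st1}--\eqref{st3}, with $\beta=\min\{\sqrt{N/(v+N\sigma)},\,1/(2w)\}$. We obtain
\begin{equation}\label{st4}
|D(x,\bt)|\le\delta_n(1+\bar\alpha(x)),
\end{equation}
where $\delta_n$ is a constant, depending on $C_2$, times the $n$th term of \eqref{summ}.

\step4{Uniform convergence}
Take a grid in $[0,1]^k$ of mesh $\e^{2k}$. It has at most $e^{CN}$ points. Let $\mathcal B_n$ be the set of $x$ for which \eqref{st4} fails at some grid point. If $C_2$ is large, Fubini's theorem and the Borel--Cantelli lemma show that almost surely $|\mathcal B_n|\le\e^{4k}$ for all large $n$.

Convolve \eqref{st4} in $x$ with $p_\e^{\otimes k}\le q(\e)^k$. This turns $\alpha_\e$ into $\alpha_{2\e}=\alpha_{\tau_{n+1}}$. The function $\alpha_\e$ is bounded by $q(\e)^{k-1}$, and is Lipschitz in each $t_j$ with the same constant. So, with $\|\cdot\|$ the supremum over $\T^k\times[0,1]^k$,
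\[
\|(1-P_s^{(1)})\alpha_{\tau_{n+1}}\|\le\delta_n(1+\|\alpha_{\tau_{n+1}}\|)+C\e .
\]
By symmetry the same holds for every $P_s^{(j)}$. Since $\alpha_{\tau_n}=\prod_jP_s^{(j)}\alpha_{\tau_{n+1}}$,
\[
\|\alpha_{\tau_{n+1}}-\alpha_{\tau_n}\|\le\delta_n'(1+\|\alpha_{\tau_{n+1}}\|),\qquad\sum_n\delta'_n<\infty .
\]
It follows first that $\|\alpha_{\tau_n}\|$ is bounded, and then that $\alpha_{\tau_n}$ converges uniformly. The limit is continuous. At $x_k=0$ it is, for every $\bt$, a density of the occupation measure. Rescaling time extends the result to every $[0,T]^k$.
\end{proof}

\section{Necessity of the integral test}\label{s4}

Suppose that the conclusion of Theorem \ref{main}(b) is false. We shall prove that the test holds. By passing to a cube with rational corners and translating time, we find $T$ such that the Euclidean field $Z$ has a bounded occupation density on $[0,T]^k$ with positive probability.

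We use the following theorem \cite{KXZ1,KX}. An additive L\'evy process with exponents $\Psi_j$ has a range of positive expected Lebesgue measure if and only if $\int\prod_j\mathrm{Re}\,(1+\Psi_j)^{-1}<\infty$. It shows that \eqref{spec} is integrable. By \eqref{sub},
\[
\Sigma=\sum_{\xi_1+\dots+\xi_k=0}\ \prod_{j=1}^k(1+\psi(\xi_j))^{-1}<\infty .
\]
Restrict the sum to $\psi(\xi_j)\le\lambda$ for $j<k$, where $\lambda\ge1$; then $\psi(\xi_k)\le k^2\lambda$. This gives $\#\{\psi\le\lambda\}\le C\lambda^{k/(k-1)}$. Hence $r(1)<\infty$, and Section \ref{s2} applies.

By Parseval's identity, $\alpha(\cdot,Q)$ exists in $L^2(dx\,dP)$, and $\|g_1\|_k^k\le2^k\Sigma$. Kac's formula and H\"older's inequality give $E\alpha_\e(x,(1,\dots,1))^2\le(2\|g_1\|_k^2)^k$, for any starting points. By Fatou's lemma,
\begin{equation}\label{second}
E\alpha(x,[0,1]^k)^2\le C\qquad\text{for almost every }x .
\end{equation}

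Let $S(T)=\|\alpha(\cdot,[0,T]^k)\|_\infty$. The cube $[0,T]^k$ contains $j$ diagonal cubes of side $T/j$, and their suprema are independent. So $P(S(T/j)<\infty)^j\ge P(S(T)<\infty)$, and
\begin{equation}\label{zo}
P(S(T)<\infty)\to1\qquad\text{as }T\to0 .
\end{equation}
In particular the median $m(T)=\sup\{b:P(S(T)>b)\ge1/2\}$ is finite for small $T$. It is nondecreasing in $T$. Put $R(t)=t^kq(t)^{k-1}$.

\begin{lemma}\label{growth}
If $t$ is small enough, $q(t/2)\le8q(t)$ and $R(t)\ge t^{1/20}$, then
\[
m(\sqrt t)\ge m(t^{4k+6})+c\,R(t)\log^k(1/t).
\]
\end{lemma}

\begin{proof}
\step1{Confining one path}
Let $W=p_{2t}/q(t)\le1$ and $f=p_{t/2}/\sqrt{q(t)}$, so that $\|f\|_2=1$. The Dirichlet energy of $f$ is
\[
\mathcal E(f)=\frac1{q(t)}\sum\psi e^{-t\psi}\le\frac{q(t/2)}{t\,q(t)}\le\frac8t .
\]
By Jensen's inequality, $q(t+u)\ge q(t)e^{-8u/t}$. Since $\psi(\xi+\xi')\le2\psi(\xi)+2\psi(\xi')$, a Fourier expansion gives
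\[
\int Wf^2\ge\bigl(q(9t/2)/q(t)\bigr)^2\ge c_0:=e^{-56}.
\]
Put $\beta=16/(c_0t)$ and $T=c_0t\log(1/t)/(256k)\ge t$. Then $\beta\int Wf^2-\mathcal E(f)\ge\beta c_0/2$. So the Feynman--Kac operator with potential $\beta W$ has norm at least $e^{\beta c_0T/2}$ at time $T$. This operator is symmetric and positive, so its norm is at most the supremum of its value on the constant $1$. Hence for some $y$, with $X_0=0$,
\[
E\exp\Bigl(\beta\int_0^TW(y+X_u)\,du\Bigr)\ge e^{\beta c_0T/2}.
\]
Let $G$ be the event $\int_0^TW(y+X_u)\,du\ge c_0T/4$. Since $W\le1$, we have $e^{\beta c_0T/2}\le e^{\beta c_0T/4}+P(G)e^{\beta T}$. Thus $P(G)\ge e^{-\beta T}=t^{1/(16k)}$.

Let $F(z)=E[\int_0^Tp_t(z-X_u)\,du\mid G]$. Then $\int F(z)p_t(y+z)\,dz\ge c_0Tq(t)/4$. Also $\|p_t\|_{k/(k-1)}\le q(t)^{1/k}$. By H\"older's inequality,
\[
\int F^k\ge M:=(c_0T/4)^kq(t)^{k-1}=cR(t)\log^k(1/t)\ge t^{1/20}.
\]

\step2{Adding a peak to a smaller one}
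Let $\tau=t^{4k+6}$, $Q_1=[0,\tau]^k$ and $Q_2=[\tau+t,\tau+t+T]^k$. Let $G^*$ be the event that the increments of all $k$ paths after time $\tau+t$ belong to $G$. Then $P(G^*)\ge t^{1/16}$. For almost every $x$, with $x_k=0$,
\begin{equation}\label{cm}
E[\alpha(x,Q_2)\mid\mathcal F_\tau,G^*]=\int\prod_jF(z+x_j-X^j_\tau)\,dz .
\end{equation}
We have $F\le q(t)$, and $|F(z+z')-F(z)|\le\varrho(z')$, where $\varrho(z')=\sum_\xi e^{-t\psi(\xi)}|1-e^{i\xi\cdot z'}|$. Doob's inequality for the martingale $e^{i\xi\cdot X_u+u\psi(\xi)}$ gives $E\sup_{u\le\tau}|1-e^{i\xi\cdot X_u}|\le C\sqrt{\tau\psi(\xi)}$. So, by \eqref{poly}, the event
\[
E_0=\{\varrho(X^j_u-X^j_\tau)\le t^{2k}\text{ for all }u\le\tau\text{ and all }j\}
\]
has probability at least $3/4$.

If $x=Z(\mathbf u)$ with $\mathbf u\in Q_1$, the right side of \eqref{cm} equals $\int\prod_jF(z+X^j_{u_j}-X^j_\tau)\,dz$. On $E_0$ it is therefore at least $M-kt^{2k}q(t)^{k-1}\ge M/2$, for every $x$ in the closure of $Z(Q_1)$. For almost every such $x$, \eqref{second} and the Paley--Zygmund inequality give
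\begin{equation}\label{pz}
P(\alpha(x,Q_2)>M/4\mid\mathcal F_\tau)\ge cM^2P(G^*)^2\ge t^{1/4}.
\end{equation}

Let $0<b<m(\tau)$. With probability at least $1/4$, $E_0$ occurs and the set $\{\alpha(\cdot,Q_1)>b\}$ has positive measure. Up to a null set, it lies in the closure of $Z(Q_1)$. Averaging \eqref{pz} over this set, we get $P(S(3T)>b+M/4)\ge t^{1/4}/4$.

\step3{Repeating the trial}
The cube $[0,\sqrt t]^k$ contains $\lfloor\sqrt t/(3T)\rfloor$ diagonal cubes of side $3T$, and they give independent trials. Their number is much larger than $t^{-1/4}$. Hence $m(\sqrt t)\ge b+M/4$.
\end{proof}

\begin{prop}\label{necR}
Condition \emph{(R)} holds.
\end{prop}

\begin{proof}
Let $r_n=\sup\{R(t):\tau_{n+1}<t\le\tau_n\}$. Since $r(\tau_n)\le\sum_{j\ge n}r_j$, it suffices to prove $\sum2^{kn}r_n<\infty$. We need only consider large $n$ with $r_n\ge2^{-(k+1)n}$.

Start from $t\in(\tau_{n+1},\tau_n]$ with $R(t)\ge r_n/2$, and replace $t$ by $t/2$ as long as $R(t/2)>2R(t)$. As $R$ is bounded on $(0,1]$, this stops after $O(n)$ steps. The final $t$ lies in $[\tau_{n+2},\tau_n]$ and satisfies $R(t)\ge r_n/2$ and $q(t/2)\le8q(t)$. Lemma \ref{growth} gives
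\[
c2^{kn}r_n\le m(\tau_{n-1})-m(\tau_{n+J})
\]
for a fixed $J$. The right side is summable over large $n$.
\end{proof}

It remains to prove (G) when $k=2$. We create independent signs by reversing pieces of one path. A Riesz product, as in the theory of random Fourier series, then finds a point where the signs cooperate.

\begin{prop}\label{necG}
If $k=2$, condition \emph{(G)} holds.
\end{prop}

\begin{proof}
By \eqref{zo} and a change of time scale, we may assume that $P(S(1)\le B)\ge0.9$ for some $B$. Write $X,X'$ for the two paths and $\alpha=\alpha(\cdot,[0,1]^2)$. Since $\int\alpha=1$, we have $\|P_t\alpha\|_\infty\ge1$. The function
\[
\Phi(t)=E\min(\|P_t\alpha\|_\infty,2B)
\]
is bounded and nonincreasing.

\step1{Choice of scales}
Put $e_n=2^{n/2}\Delta_n^{1/2}$; we may assume that these are not all zero. They are bounded, because Proposition \ref{necR} gives
\[
\Delta_n\le C\int_{\tau_{n+1}}^{2\tau_n}uq(u)\,du\le C2^nr(\tau_{n-1})\le C2^{-n}.
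\]
We use a standard regularization of sequences; see \cite{T}. Call $n$ \emph{good} if $e_j\le2^{|j-n|/4}e_n$ for all $j$. For any $n$, an index $n^*$ that maximizes $2^{-|j-n|/4}e_j$ is good, and $e_n\le2^{-|n-n^*|/4}e_{n^*}$. So it suffices to sum $e_n$ over the good $n$.

Fix a large good $n$, and set
\[
\tau=\tau_{n-1},\qquad\e=\tau_{n+1},\qquad\sigma=\tau^{1/2},\qquad s=\tau^{1/32}=\tau_{n-6}.
\]
Goodness gives $\Delta_n\ge c2^{-3n/2}$, and then \eqref{hbar} gives $\bar h(\tau)\le C\Delta_n$.

\step2{Reversing pieces of the path}
Divide $[0,1)$ into intervals $I=[a,a')$ of length $\tau$. Reversing $X$ on $I$ means replacing $X_u$ by $X_a+X_{a'}-X_{(a+a'-u)-}$ for $u\in I$. This preserves the law of $X$. A tilde will indicate that all the intervals have been reversed. Put
\[
\zeta_I=P_\e\alpha(\cdot,I\times[0,1]),\qquad b_I=\frac{\zeta_I+\tilde\zeta_I}2,\qquad d_I=\frac{\zeta_I-\tilde\zeta_I}2 .
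\]
Then $|d_I|\le b_I$ and $\int b_I=\tau$. For any signs $\varepsilon_I$, the field $F^\varepsilon=\sum_I(b_I+\varepsilon_Id_I)$ has the same law as $P_\e\alpha$.

Let $O_I(\xi)=\int_Ie^{i\xi\cdot X_u}du$, and let $O'$ be the same integral for $X'$ over $[0,1]$. A direct computation gives
\[
E|O_I|^2\ge\frac{2\tau}\psi-\frac2{\psi^2},\qquad EO_I\overline{\tilde O_I}=\int_I\!\int_Ie^{-(\tau-|u-u'|)\psi}\,du\,du'\le\frac2{\psi^2}.
\]
For the frequencies that enter $\Delta_n$ we thus have $E|O_I-\tilde O_I|^2\ge2\tau/\psi$, $E|O'|^2\ge1/\psi$ and $\e\psi\le1$. Hence $E\sum_I\|d_I\|_2^2\ge c\Delta_n$.

If $\xi_1+\xi_2+\xi_3=0$, ordering the three times gives
\[
0\le E\prod_iO_I(\xi_i)\le\tau\sum_{i\ne j}a_\tau(\xi_i)a_\tau(\xi_j).
\]
The same holds for $O'$, with $1$ in place of $\tau$. Moreover $\sum_\xi a_\tau(\xi)a_1(\xi+\xi')\le\bar h(\tau)$, by the rearrangement inequality. Therefore $E\sum_I\|\zeta_I\|_3^3\le36\bar h(\tau)^2$, and $E\sum_I\|d_I\|_3^3\le C\Delta_n^2$.

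Let $\chi(y)=\max(-\theta,\min(y,\theta))$, where $\theta=C_3\Delta_n\le1$. We have $y\chi(y)\ge y^2-|y|^3/\theta$. So, if $C_3$ is large,
\[
\gamma:=E\int\Gamma\ge c\Delta_n,\qquad\text{where }\Gamma=\sum_Id_I\chi(d_I).
\]

\step3{A law of large numbers}
We claim that, for every choice of signs,
\begin{equation}\label{lln}
E\|P_sF^\varepsilon-P_s\alpha\|_\infty\le Cs,\qquad E\|P_s\Gamma-\gamma P_s\alpha\|_\infty\le Cs .
\end{equation}
By \eqref{poly}, and since $\tau^{1/8}=s^4$, it suffices to bound the Fourier coefficients of $F^\varepsilon-\alpha$ and $\Gamma-\gamma\alpha$ by $C\tau^{1/8}\sqrt{1+\psi}$ in $L^1(P)$. The coefficients of $F^\varepsilon$, $\alpha$ and $\tilde\alpha$ are all within $C\sqrt{\tau\psi}$ of the one obtained by freezing $X$ at the left end of each $I$. This proves the first bound.

For the second, write $\Gamma=(\Gamma_1+\tilde\Gamma_1)/2$, where $\Gamma_1=\sum_I\zeta_I\chi(d_I)$. It is enough to compare $\Gamma_1$ with $\gamma\alpha$. Divide the second time axis into intervals $J$ of length $\sigma$. For $Q=I\times J$, let $Z_Q$ be the value of $Z$ at the lower corner. Define $\zeta_Q$ and $d_Q$ like $\zeta_I$ and $d_I$, with $X'$ restricted to $J$. Then
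\[
\hat\Gamma_1(\xi)=\sum_Q\int_Q\int p_\e(y)\,e^{i\xi\cdot(Z(\bt)+y)}\chi\bigl(d_I(Z(\bt)+y)\bigr)\,dy\,d\bt .
\]
If $t_2$ is at distance $\delta$ from the ends of $J$, conditioning on $X$ gives
\[
E|(d_I-d_Q)(Z(\bt)+y)|\le2\tau\int_\delta^1q(u)\,du\le C\tau/\delta .
\]
As $|\chi|\le1$, replacing $d_I$ by $d_Q$ costs at most $C(\tau/\sigma)^{1/2}=C\tau^{1/4}$. Replacing $Z(\bt)+y$ by $Z_Q$ in the exponential costs at most $C\sqrt{\sigma\psi}$. We are left with $\sum_Q\eta_Qe^{i\xi\cdot Z_Q}$, where $\eta_Q=\int\zeta_Q\chi(d_Q)$.

The variables $\eta_Q$ are identically distributed and bounded by $|Q|$. Each depends only on the increments of $X$ over $I$ and of $X'$ over $J$. The case $\xi=0$ shows that $|E\eta_Q/|Q|-\gamma|\le C\tau^{1/4}$. Also $\sum_Q|Q|e^{i\xi\cdot Z_Q}$ is within $C\sqrt{\sigma\psi}$ of $\hat\alpha(\xi)$. Finally,
\[
E\Bigl|\sum_Q(\eta_Q-E\eta_Q)e^{i\xi\cdot Z_Q}\Bigr|^2\le C(\sigma+\sqrt{\sigma\psi}).
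\]
Indeed, the pairs $Q,Q'$ that share a side interval contribute at most $C\sigma$. For any other pair, remove from $Z_Q-Z_{Q'}$ the increments over the two sides of $Q$. This costs at most $C|Q||Q'|\sqrt{\sigma\psi}$, and the remaining term has mean zero by independence. This proves \eqref{lln}.

\step4{The Riesz product}
Let $\beta=(c_12^n/\theta)^{1/2}$. Choose the constant $c_1$ so small that $\beta\theta\le1$ and $e^{\beta^2\theta B}\le\tau^{-1/4}$; this is possible because $2^n\theta$ is bounded. Let $x^*$ maximize $P_s\alpha$, and put $\lambda(dx)=p_s(x^*-x)\,dx$. Now take the signs $\varepsilon_I$ uniform and independent of each other and of the paths. Write $E_\varepsilon$ for the average over them, and set
\[
W=\int\prod_I\bigl(1+\varepsilon_I\beta\chi(d_I)\bigr)\,d\lambda .
\]
The product is nonnegative, and $E_\varepsilon W=1$.

The event $\Omega_0=\{\|\alpha\|_\infty\le B,\ \|\tilde\alpha\|_\infty\le B\}$ has probability at least $0.8$. On it, $\sum b_I\le B$ and $0\le F^\varepsilon\le2B$. For all $x,y$ we then have $\beta^2\sum_I|\chi(d_I(x))\chi(d_I(y))|\le\beta^2\theta B$. Using $e^u-1\le ue^u$, we get
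\[
E_\varepsilon(W-1)^2\le e^{\beta^2\theta B}\beta^2\sum_I\Bigl(\int b_I\,d\lambda\Bigr)^2\le\tau^{3/4}\beta^2q(s)^2\le C\beta^2s^2 .
\]
Integrating $F^\varepsilon$ against the product gives
\[
E_\varepsilon\bigl[W\|F^\varepsilon\|_\infty\bigr]\ge\int\Bigl(\sum_Ib_I+\beta\Gamma\Bigr)d\lambda=E_\varepsilon P_sF^\varepsilon(x^*)+\beta P_s\Gamma(x^*).
\]
So on $\Omega_0$, by \eqref{lln},
\[
E_\varepsilon\|F^\varepsilon\|_\infty\ge(1+\beta\gamma)\|P_s\alpha\|_\infty-\mathrm{error},
\]
where the error is nonnegative and has mean at most $C(1+\beta)s$. Off $\Omega_0$ we use only $\|F^\varepsilon\|_\infty\ge\|P_sF^\varepsilon\|_\infty$ and \eqref{lln}. Together these give
\[
\Phi(\tau_{n+1})-\Phi(\tau_{n-6})\ge0.8\,\beta\gamma-C(1+\beta)s\ge ce_n-C2^{5n/4}\tau_{n-6}.
\]
Summing over the good $n$ proves that $\sum e_n<\infty$, which is (G).
\end{proof}

Propositions \ref{necR} and \ref{necG} prove Theorem \ref{main}(b).

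\section{The associated Gaussian field and examples}\label{s5}

We return to $\R^d$. Let $\delta(y)^2=E(\phi_y-\phi_0)^2$, and let $v_n$ be the infimum of the $v$ such that the points with $\delta(y)\le v$ fill a proportion at least $\tau_n$ of the cube $\{|y|_\infty\le1\}$. The Dudley--Fernique theorem, in the form given in \cite{MP}, says that $\phi$ has a continuous version if and only if $\sum2^{n/2}v_n<\infty$.

\begin{proof}[Proof of Theorem \ref{gauss}\emph{(a)}]
We may assume $\int(1+\psi)^{-2}<\infty$, since this is equivalent to $h(1)<\infty$. Then $|\{\psi\le\lambda\}|\le C\lambda^2$ for $\lambda\ge1$, and $q(t)\le Ct^{-2}$ for $t\le1$. Splitting the integral at $\psi=1/\tau_{n-2}$, we get
\[
E\delta(X_{\tau_n})^2=2\int\frac{1-e^{-\tau_n\psi}}{(1+\psi)^2}\,d\xi\le C(h(\tau_{n-2})+\tau_{n-1}).
\]
For large $n$, with probability at least $1/2$, the point $X_{\tau_n}$ lies in the cube and $\delta(X_{\tau_n})^2$ is at most four times this bound. Its density is at most $C\tau_n^{-2}$. So $v_{n+2}^2\le C(h(\tau_{n-2})+\tau_{n-1})$.

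Conversely, let $K_t=\int_0^tup_u\,du$, with $t\le1$. Then $K_t\ge0$, $K_t(0)=h(t)$, $\int K_t\le t^2$ and $0\le\hat K_t\le4(1+\psi)^{-2}$. The last bound gives $K_t(0)-K_t(y)\le C\delta(y)^2$. So $K_t\ge h(t)/2$ on the set $\{\delta^2\le ch(t)\}$, and this set has measure at most $2t^2/h(t)$. It follows that $h(\tau_n)\le Cv_n^2+2\tau_n$. The two estimates prove the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\ell(\lambda)=(\log\lambda)^\beta(\log\log\lambda)^\gamma$. Then $|\{\psi\le\lambda\}|\asymp(\lambda/\ell(\lambda))^{k/(k-1)}$ for large $\lambda$, so $t^kq(t)^{k-1}\asymp\ell(1/t)^{-k}$ for small $t$. Thus (R) holds if and only if $\beta>1$, or $\beta=1$ and $\gamma>1/k$. When $k=2$ and $\beta\ge1$, we have $h(t)\asymp\ell(1/t)^{-2}\log(1/t)$. So (G) holds if $\beta>1$, and for $\beta=1$ it holds if and only if $\gamma>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}\emph{(b)}]
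We use two standard facts. First, suppose that the spectral mass of $\phi$ outside the ball of radius $\lambda$ is $O((\log\lambda)^{-a})$, with $a>1$. Then $\alpha$ exists, $\delta(y)^2=O((\log(1/|y|))^{-a})$, and $\phi$ is continuous. Second, suppose that $\Psi>0$ on $[1,\infty)$, that $\Psi(\lambda)\lambda^{-a_1}$ is almost increasing, and that $\Psi(\lambda)\lambda^{-a_2}$ is almost decreasing, where $0<a_1\le a_2<2$. Then the L\'evy density $\Psi(1/|y|)|y|^{-1}1_{\{|y|\le1\}}$ on $\R$ has $\psi(\xi)\asymp\Psi(|\xi|)$ at infinity.

For $k\ge3$, take $\Psi(\lambda)=\lambda^{(k-1)/k}\log^\beta(e+\lambda)$ with $2/k<\beta\le1$. Put $\xi_k=-\sum_{j<k}\xi_j$. The spectral mass of the set $\{2^i\le\max_{j\le k}|\xi_j|<2^{i+1}\}$ is at most
\[
\frac C{\Psi(2^i)}\Bigl(\int_{|\xi|\le2^{i+1}}\frac{d\xi}{1+\psi(\xi)}\Bigr)^{k-1}\le Ci^{-k\beta}.
\]
So $\phi$ is continuous. The test fails by Corollary \ref{cor}, and Theorem \ref{main}(b) applies.

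For $k=2$, put $\lambda_n=1/\tau_n$ and
\[
\Psi(\lambda)=\lambda^{1/2}\inf_{n\ge0}2^n\max(\lambda/\lambda_n,\lambda_n/\lambda)^{1/8}.
\]
The second fact applies with $a_1=3/8$ and $a_2=5/8$. We have
\[
\Psi(\lambda)^{-2}\le\lambda^{-1}\sum_n4^{-n}\min(\lambda/\lambda_n,\lambda_n/\lambda)^{1/4}.
\]
So the spectral mass beyond $\lambda$ is $O((\log\lambda)^{-2})$, and $\phi$ is continuous. On the other hand, $\psi\le C2^n\lambda_n^{1/2}$ on $[-\lambda_n,\lambda_n]$. For $t=2^{-n}\lambda_n^{-1/2}\le\tau_{n-1}$ this gives $t^2q(t)\ge c4^{-n}$. Hence $4^nr(\tau_{n-1})\ge c$, so (R) fails and Theorem \ref{main}(b) applies again.
\end{proof}

The last example satisfies (G) but not (R). The case $k=2$, $\beta=1$, $1/2<\gamma\le1$ of Corollary \ref{cor} satisfies (R) but not (G). For two paths, therefore, neither condition can be dropped.

\end{document}
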